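\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Short proofs for signed differential posets and sign-imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{{\mathbb Z}}
\def\P{\mathbf{P}}
\def\sgn{\operatorname{sgn}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We give short proofs of the sign-imbalance identities for partition
shapes, and of Lam's identities for signed differential posets.  For
partition shapes we use only that each bump in Schensted insertion is
a transposition; no operators, domino tableaux or chess tableaux are
needed.  For signed differential posets, squaring one operator
replaces the normal ordering calculations.
\end{abstract}
\maketitle

\section{Introduction}
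For a partition $\lambda$, the {\it sign-imbalance} $I_\lambda$ is the
sum of the signs of the reading words of the standard Young tableaux
of shape $\lambda$.  Let $a(\lambda)$ be $-1$ raised to the number of
boxes of $\lambda$ in even rows, and define $a'(\lambda)$ in the same
way with columns.  With the reading order fixed in
Section~\ref{sec:shapes}, one has for $n \geq 2$
\begin{align}
\label{eq:square} \sum_{\lambda \vdash n} a'(\lambda)\,I_\lambda^2 &= 0,\\
\label{eq:zero} \sum_{\lambda \vdash n} a'(\lambda)\,I_\lambda &= 0,\\
\label{eq:two} \sum_{\lambda \vdash n} a(\lambda)a'(\lambda)\,I_\lambda
 &= 2^{\lfloor n/2 \rfloor}.
\end{align}
These identities go back to conjectures of Stanley~\cite{Sta}.  Lam's
first approach~\cite{Lam04} was through domino insertion.
Reifegerste~\cite{Rei} and Sj\"ostrand~\cite{Sjo} obtained
(\ref{eq:square}) by following signs through the Robinson--Schensted
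correspondence.  Sj\"ostrand also proved a refinement of
(\ref{eq:zero}) and (\ref{eq:two}), using chess tableaux, insertion of
increasing words, and a decomposition of shapes into $2 \times 2$
blocks and a strip.

Lam~\cite{Lam08} later derived all three identities from his theory of
{\it signed differential posets}, in which the relation $DU - UD = I$
of Stanley~\cite{Sta88} and Fomin~\cite{Fom} becomes $DU + UD = I$.
These posets come in two types, $\alpha$ and $\beta$, and Young's
lattice carries a structure of each type.  For $n \geq 2$ their vertex
signs $v(x)$ and signed chain counts $e(x)$ satisfy
\begin{align}
\label{eq:Psquare} \sum_{x \in P_n} v(x)e(x)^2 &= 0,\\
\label{eq:Psum} \sum_{x \in P_n} v(x)e(x) &=
\begin{cases} 0 & \mbox{in type $\alpha$,}\\
2^{\lfloor n/2 \rfloor} & \mbox{in type $\beta$.}\end{cases}
\end{align}
Lam's proof of (\ref{eq:Psum}) brings products of $U$ and $D$ into
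normal order, and then determines a family of polynomials for each
type by induction.

\smallskip
In this paper we give shorter proofs of these results.  The main one
is the direct proof of (\ref{eq:square})--(\ref{eq:two}) in
Section~\ref{sec:shapes}.  It takes the recurrence
$t_n = t_{n-1} + (n-1)t_{n-2}$ for the number of standard tableaux and
keeps track of signs.  For a suitable reading word all dependence on
the shape cancels, and the factor $n-1$ becomes an alternating sum of
$n-1$ ones.  This proof uses the notation of
Section~\ref{sec:notation} and the reversibility of Schensted
insertion, and nothing else.

In Section~\ref{sec:diff}, we prove (\ref{eq:Psquare}) and both cases
of (\ref{eq:Psum}) from the fact that $U^2$ commutes with $D$.  In
Section~\ref{sec:young}, we check the two structures on Young's
lattice in one calculation.  The last two subsections of
Section~\ref{sec:sign} are supplements, treating Stanley's refinement
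of (\ref{eq:two}) and Lam's identities for Fibonacci shapes.

\smallskip
Several ingredients are borrowed.  The recurrence for $t_n$ is
realized on tableaux by Beissinger's algorithm~\cite{Bei}, and the
variant behind our proof is that of Marberg and Zhang~\cite{MZ}.
Reifegerste used Beissinger's algorithm to find the sign of an
involution; we use the variant to sum the signs of the tableaux
themselves, an application we have not seen elsewhere.  A sign rule
for a single insertion is due to Sj\"ostrand~\cite{Sjo}, and our proof
of (\ref{eq:square}) is a short form of his.  The definitions in
Sections~\ref{sec:diff} and~\ref{sec:young} are Lam's, as is the
pairing of corners in Section~\ref{sec:young}.  The relation
$DU^2 = U^2D$ is a case of \cite[Lemma 2.4]{Lam08}; our point is that
it is the only case needed.  We assume no result of~\cite{Lam08}, and
we cite that paper by the numbering of its arXiv version.

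\section{Signed differential posets}
\label{sec:diff}
\subsection{Definitions}
Let $P = \cup_{n \geq 0} P_n$ be a graded poset with minimum $\hat 0$
and with each $P_n$ finite.  Attach a sign $s(x \lessdot y)$ to each
cover and a sign $v(x)$ to each element, with $v(\hat 0) = 1$.  Fix a
commutative ring $K$.  On formal sums $f = \sum_{x \in P} f(x)\,x$
with coefficients in $K$, define operators termwise by
$$
Ux = \sum_{y \gtrdot x} s(x \lessdot y)\,y, \qquad
Dx = \sum_{y \lessdot x} s(y \lessdot x)\,v(x)\,v(y)\,y.
$$
Write $\P$ for the sum of all elements of $P$.

\begin{definition}[\cite{Lam08}]
The triple $(P,s,v)$ is {\it weakly signed differential} if
$DU + UD = I$.  Such a triple is {\it $\alpha$-signed differential} if
$(D+U)\P = \P$, and {\it $\beta$-signed differential} if
$(D-U)\P = \P$.
\end{definition}

\subsection{Signed chains}
For $x \in P_n$, let $e(x)$ be the sum, over all saturated chains from
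$\hat 0$ to $x$, of the product of the signs $s$ along the chain.
Thus $U^n \hat 0 = \sum_{x \in P_n} e(x)\,x$.  Let $L_n(f)$ be the
coefficient of $\hat 0$ in $D^n f$.  The factors $v$ telescope along a
chain, so
$$
L_n(f) = \sum_{x \in P_n} v(x)e(x)f(x).
$$

\begin{lem}
\label{lem:kill}
In a weakly signed differential poset, $L_n(U^2 f) = 0$ for all $n$
and $f$.
\end{lem}
\begin{proof}
We have $DU^2 = U - UDU = U^2D$.  Hence $D^nU^2f = U^2D^nf$, and
$\hat 0$ does not occur in the image of $U$.
\end{proof}

\begin{thm}
\label{thm:P}
Let $(P,s,v)$ be weakly signed differential.  Then (\ref{eq:Psquare})
holds for $n \geq 2$.  If $q \in K$ and $(D+qU)f = f$, then
$$
L_n(f) = (1-q)^{\lfloor n/2 \rfloor} f(\hat 0)
\qquad \mbox{for all $n \geq 0$.}
$$
In particular, (\ref{eq:Psum}) holds for $n \geq 2$ if $P$ is
$\alpha$- or $\beta$-signed differential.
\end{thm}
\begin{proof}
The sum in (\ref{eq:Psquare}) is $L_n(U^n \hat 0)$, which vanishes by
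Lemma~\ref{lem:kill}.  Next, apply $L_n$ to
$$
f = (D+qU)^2 f = D^2 f + qf + q^2U^2 f.
$$
By Lemma~\ref{lem:kill} we get $L_{n+2}(f) = (1-q)L_n(f)$.  The
coefficient of $\hat 0$ in $(D+qU)f = f$ gives
$L_1(f) = L_0(f) = f(\hat 0)$, and the formula follows.  For
(\ref{eq:Psum}), take $f = \P$ and $q = \pm 1$.
\end{proof}

Theorem~\ref{thm:P} contains \cite[Theorems 3.2 and 3.8]{Lam08}.  The
factor $v(x)$ in (\ref{eq:Psum}) appears in the second of these,
though it is omitted in the introduction of that paper.

\section{Young's lattice}
\label{sec:young}
\subsection{Notation}
\label{sec:notation}
Let $Y$ be the lattice of partitions, with diagrams drawn in English
notation.  Let $b(\lambda)$ and $b'(\lambda)$ count the boxes in even
rows and in even columns, so that $a = (-1)^b$ and $a' = (-1)^{b'}$.
Put
$$
\sigma_i(\lambda) = (-1)^{\lambda_1 + \cdots + \lambda_i}, \qquad
\sigma_0(\lambda) = 1.
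$$
We write $\lambda \pm \delta_i$ for $\lambda$ with its $i$-th part
changed by $\pm 1$.  Terms indexed by sequences that are not
partitions are omitted from all sums.  A box can always be added to
the first row, and for $i \geq 1$
\begin{equation}
\label{eq:corner}
\lambda - \delta_i \in Y \iff \lambda_i > \lambda_{i+1} \iff
\lambda + \delta_{i+1} \in Y.
\end{equation}
In this case $b(\lambda + \delta_{i+1}) = b(\lambda - \delta_i) + 1$,
because exactly one of $i$ and $i+1$ is even.

\subsection{The two signings}
Lam's signed posets are $Y_\alpha = (Y,s_\alpha,a')$ and
$Y_\beta = (Y,s_\beta,a')$, where
$$
s_\alpha(\lambda \lessdot \lambda + \delta_i) = \sigma_i(\lambda),
\qquad
s_\beta(\lambda \lessdot \mu) =
a(\lambda)a(\mu)\,s_\alpha(\lambda \lessdot \mu).
$$
Since $a'(\lambda)a'(\lambda+\delta_i) = (-1)^{\lambda_i}$, the
operators of $Y_\alpha$ are
\begin{equation}
\label{eq:UD}
U\lambda = \sum_i \sigma_i(\lambda)\,(\lambda + \delta_i), \qquad
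D\lambda = \sum_j \sigma_{j-1}(\lambda)\,(\lambda - \delta_j).
\end{equation}

\begin{thm}[{\cite[Theorem 4.2]{Lam08}}]
\label{thm:Y}
The poset $Y_\alpha$ is $\alpha$-signed differential, and $Y_\beta$ is
$\beta$-signed differential.
\end{thm}
\begin{proof}
We work in $Y_\alpha$.  Suppose that
$\mu = \lambda + \delta_i - \delta_j$ is a partition, with $i \neq j$.
Then $\mu$ arises once in $DU\lambda$, through $\lambda \cup \mu$, and
once in $UD\lambda$, through $\lambda \cap \mu$.  The first sign
differs from $\sigma_i(\lambda)\sigma_{j-1}(\lambda)$ exactly when
$i < j$, and the second exactly when $j < i$.  So the two terms
cancel.  By (\ref{eq:corner}), the coefficient of $\lambda$ itself in
$(DU+UD)\lambda$ is
$$
(-1)^{\lambda_1} + \sum_{i:\,\lambda_i > \lambda_{i+1}}
\left((-1)^{\lambda_{i+1}} - (-1)^{\lambda_i}\right) = 1,
$$
as the sum telescopes.  Thus $DU + UD = I$.

Now let $f_q = \sum_\lambda q^{b(\lambda)}\lambda$.  By
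(\ref{eq:corner}), the coefficient of $\lambda$ in $(D+qU)f_q$ is
$$
q^{b(\lambda)} + \sum_{i:\,\lambda_i > \lambda_{i+1}} \sigma_i(\lambda)
\left(q^{b(\lambda+\delta_{i+1})} - q^{b(\lambda-\delta_i)+1}\right)
= q^{b(\lambda)}.
$$
Thus $(D+qU)f_q = f_q$.  The case $q = 1$ is the claim for $Y_\alpha$.
The case $q = -1$ gives the claim for $Y_\beta$, whose operators are
the conjugates of $U$ and $D$ by the involution
$\lambda \mapsto a(\lambda)\lambda$, which sends $f_{-1}$ to $f_1$.
\end{proof}

\section{Sign-imbalance}
\label{sec:sign}
\subsection{Partition shapes}
\label{sec:shapes}
A {\it tableau} is a filling of a diagram by distinct integers that
increase along rows and down columns.  It is {\it standard} if its
entries are $1,\ldots,n$.  The sign of a word with distinct letters is
$-1$ raised to its number of inversions.  We read the rows of a
tableau $T$ from the bottom row to the top row.  Reading each row from
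right to left gives the word $r(T)$ used in~\cite{Lam08}, and reading
each row from left to right gives a word $w(T)$.  Put
$$
I_\lambda = \sum_T \sgn r(T), \qquad J_\lambda = \sum_T \sgn w(T),
$$
where $T$ runs over the standard tableaux of shape $\lambda$.
Reversing a row of length $m$ takes $\lfloor m/2 \rfloor$
transpositions, so $J_\lambda = a'(\lambda)I_\lambda$.

Suppose that the largest entry of $T$ lies in row $i$, and that
deleting it leaves the shape $\lambda$.  Counting the letters that
follow this entry shows that the deletion multiplies
\begin{equation}
\label{eq:delete}
\sgn r(T) \ \mbox{ by } \ \sigma_i(\lambda)
\qquad \mbox{and} \qquad
\sgn w(T) \ \mbox{ by } \ \sigma_{i-1}(\lambda).
\end{equation}

We recall Schensted's {\it column insertion} of a new letter $x$ into
$T$.  If the first column has no entry greater than $x$, then $x$ is
placed at its foot.  Otherwise $x$ replaces, or {\it bumps}, the least
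such entry, which is inserted in the same way into the next column,
and so on.  Call the result $x \to T$.  We use the following classical
fact (\cite{Sch}; see \cite[Sections 3.1--3.2]{Sag}).  Fix
$\lambda \vdash n-1$, and consider the pairs $(T,x)$ in which
$1 \leq x \leq n$ and $T$ is a tableau of shape $\lambda$ with entries
$\{1,\ldots,n\} \setminus \{x\}$.  Then insertion is a bijection from
these pairs to the standard tableaux whose shape covers $\lambda$.
The inverse undoes the bumps, starting from the box outside $\lambda$.

Let $\varepsilon(n) = \sum_{x=1}^n (-1)^{n-x}$, which is $1$ for odd
$n$ and $0$ for even $n$.

\begin{lem}
\label{lem:up}
For $\lambda \vdash n-1$ we have
$\sum_i \sigma_i(\lambda)\,J_{\lambda+\delta_i} =
\varepsilon(n)\,J_\lambda$.
\end{lem}
\begin{proof}
Suppose that $x \to T$ has shape $\lambda + \delta_i$.  Start with the
word $w(T)\,x$, and keep the letter currently being inserted at the
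end of the word.  Each bump is then a transposition, and there is one
bump in each of the first $\lambda_i$ columns.  Finally the last
letter moves to the end of row $i$, passing the
$\lambda_1 + \cdots + \lambda_{i-1}$ letters of the higher rows.
Therefore
$$
\sigma_i(\lambda)\,\sgn w(x \to T) = \sgn (w(T)\,x)
= (-1)^{n-x} \sgn w(T).
$$
Now sum over all pairs $(T,x)$.
\end{proof}

For example, inserting $3$ into the tableau with rows $12$ and $4$
changes the word by $412\,3 \mapsto 312\,4 \mapsto 3412$.  There is
one bump, followed by a move past two letters.

\begin{thm}[{\cite[Theorem 5.4]{Lam08}}]
\label{thm:main}
The identities (\ref{eq:square}), (\ref{eq:zero}) and (\ref{eq:two})
hold for all $n \geq 2$.
\end{thm}
\begin{proof}
By (\ref{eq:delete}) and Lemma~\ref{lem:up},
$$
\sum_{\mu \vdash n} I_\mu J_\mu
= \sum_{\lambda \vdash n-1} I_\lambda
  \sum_i \sigma_i(\lambda)J_{\lambda+\delta_i}
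= \varepsilon(n) \sum_{\lambda \vdash n-1} I_\lambda J_\lambda.
$$
Since $\varepsilon(2) = 0$, this proves (\ref{eq:square}).

Now let $S_n = \sum_{\mu \vdash n} q^{b(\mu)} J_\mu$, so that
$S_0 = S_1 = 1$, and let $n \geq 2$.  The tableaux with $n$ in the
first row contribute $S_{n-1}$.  If $n$ lies in row $i+1 \geq 2$, then
by (\ref{eq:corner}) its deletion leaves a shape $\lambda + \delta_i$
with $\lambda \vdash n-2$, and every pair $(\lambda,i)$ with
$\lambda + \delta_i \in Y$ occurs.  Here $b(\mu) = b(\lambda)+1$, and
the deletion multiplies $\sgn w(T)$ by
$\sigma_i(\lambda+\delta_i) = -\sigma_i(\lambda)$.  So
Lemma~\ref{lem:up} gives
\begin{equation}
\label{eq:rec}
\begin{aligned}
S_n &= S_{n-1} - q \sum_{\lambda \vdash n-2} q^{b(\lambda)}
      \sum_i \sigma_i(\lambda)J_{\lambda+\delta_i} \\
    &= S_{n-1} - q\,\varepsilon(n-1)\,S_{n-2}.
\end{aligned}
\end{equation}
Hence $S_n = (1-q)^{\lfloor n/2 \rfloor}$.  Setting $q = 1$ gives
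(\ref{eq:zero}), and setting $q = -1$ gives (\ref{eq:two}).
\end{proof}

\begin{remark}
\label{rem:second}
By (\ref{eq:delete}), we have $e(\lambda) = I_\lambda$ in $Y_\alpha$,
so that $L_n(f) = \sum_{\lambda \vdash n} J_\lambda f(\lambda)$.
Theorem~\ref{thm:P}, applied to $Y_\alpha$ and $f_q$, therefore gives
a second proof of Theorem~\ref{thm:main}.  It follows Lam's route, and
does not rely even on Schensted insertion.
\end{remark}

\subsection{Stanley's refinement}
Let $d(\lambda)$ count the boxes that lie in both an even row and an
even column.  The following identity was proved in~\cite{Lam04,Sjo} by
insertion.  It also follows from Lemma~\ref{lem:kill}.

\begin{thm}
\label{thm:refined}
For all $n \geq 0$,
$$
\sum_{\lambda \vdash n}
q^{b(\lambda)} y^{b'(\lambda)} t^{d(\lambda)} J_\lambda
= (y-q)^{\lfloor n/2 \rfloor}.
$$
\end{thm}
\begin{proof}
We work in $Y_\alpha$ over $K = \Z[q,y,t]$.  Let
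$g = \sum_\lambda q^{b(\lambda)} y^{b'(\lambda)} t^{d(\lambda)}\lambda$,
so that the left side is $L_n(g)$.  By (\ref{eq:UD}), the two orders
of adding or removing two non-adjacent boxes have opposite signs.  So
$U^2$ adds a domino and $D^2$ removes one.  A horizontal domino has
sign $-1$ in $U^2$ and $+1$ in $D^2$.  A vertical domino in column $k$
has sign $(-1)^k$ in both.

Adding a horizontal domino multiplies $g(\lambda)$ by $y$ in an odd
row, and by $q^2yt$ in an even row.  Adding a vertical domino
multiplies it by $q$ in an odd column, and by $qy^2t$ in an even
column.  In both cases the two factors have product $z = q^2y^2t$.

A horizontal domino can be removed from row $i$ exactly when one can
be added to row $i+1$, and likewise for vertical dominoes and columns.
The corresponding terms cancel in pairs in the coefficient of
$\lambda$ in $(D^2 + zU^2)g$.  Only the additions to the first row and
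the first column remain, so $(D^2+zU^2)g = (y-q)g$.  By
Lemma~\ref{lem:kill} we get $L_{n+2}(g) = (y-q)L_n(g)$, and
$L_0(g) = L_1(g) = 1$.
\end{proof}

Stanley's reading word is the reverse of $r(T)$.  To recover
\cite[Conjecture 3.3(a)]{Sta}, replace $y$ by $-y$ and multiply by
$(-1)^{\binom{n}{2}} = (-1)^{\lfloor n/2 \rfloor}$.  The reduction to
dominoes is used by White~\cite{Whi}, and the pairing of dominoes is
the one in the local rules for domino insertion (see~\cite{Lam04}).

\subsection{Fibonacci shapes}
A {\it Fibonacci shape} of size $n$ is a word $x$ in the letters $1$
and $2$ with sum $n$, drawn as top-justified columns of these lengths.
Fill it with $1,\ldots,n$ so that the top row and the columns
increase.  Read the columns from left to right, each from bottom to
top, and let $I_x$ be the sum of the signs of the resulting words.
Let $v(x)$ be $-1$ raised to the number of $2$'s in $x$.  Lam notes
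that the next result can be proved directly; it is another instance of
(\ref{eq:rec}).

\begin{thm}[{\cite[Theorem 5.9]{Lam08}}]
For $n \geq 2$, the Fibonacci shapes of size $n$ satisfy
$$
\sum_x v(x)\,I_x^2 = 0, \qquad
\sum_x v(x)\,I_x = 2^{\lfloor n/2 \rfloor}.
$$
\end{thm}
\begin{proof}
The top left entry is always $1$, so $I_{1u} = I_u$.  In a shape $2u$
of size $n$, the entry $k$ below $1$ is any of $2,\ldots,n$, and it
creates $k-1$ inversions.  So $I_{2u} = -\varepsilon(n-1)I_u$.  The
two sums therefore satisfy the recurrence
$S_n = S_{n-1} - q\,\varepsilon(n-1)S_{n-2}$ with $q = 1$ and $q = -1$
respectively, and both equal $1$ for $n = 0, 1$.
\end{proof}

\end{document}
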